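\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amscd,amsthm}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CO{{\mathcal O}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\CA{{\mathcal A}}
\def\C{{\mathcal C}}
\def\mm{{\mathfrak m}}
\def\sA{{\mathsf A}}
\def\sF{{\mathsf F}}
\def\del{{\partial}}
\def\ol{\overline}
\def\CH{\textup{CH}}
\def\Ex{\textup{Ex}}
\def\NS{\textup{NS}}
\def\Nm{\textup{Nm}}
\def\Sym{\textup{Sym}}
\def\Spec{\textup{Spec}}
\def\IM{\textup{im}}
\def\cl{\textup{cl}}
\def\pr{\textup{pr}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}[equation]{Question}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
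\numberwithin{equation}{section}

\begin{document}

\title[A holomorphic $(p,p)$-theorem]{A Holomorphic Lefschetz $(p,p)$-Theorem for Complex Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a compact K\"ahler manifold, $\K_p$ the rational Milnor $K$-sheaf
of its holomorphic functions, and $H^p(X,\K_p)\to H^{2p}(X,\CC)$ the $d\log$
map. For $p=1$ the exponential sequence shows that every Hodge class is in
the image. H\"ormann recently proved the same for $p=2$ when $X$ is a complex
torus with algebraic periods, and suggested that both restrictions could be
removed. We remove them: on any complex torus, and for any $p$, the Hodge
classes are exactly the classes coming from
$H^p(X,\Lambda^p\CO_X^{\times})\otimes\QQ$. We also prove versions for
sub-Hodge structures, for semi-abelian varieties, and for projective
varieties whose cohomology comes from abelian varieties. For a product of two
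K3 surfaces we show that exterior powers of $\CO_X^\times$ are not enough.
\end{abstract}

\maketitle

\tableofcontents

\section{\ Introduction}\label{SEC1}

Let $X$ be a compact K\"ahler manifold, $\E=\CO_X^\times\otimes\QQ$ the sheaf
of holomorphic units with rational coefficients, $\K_p$ the corresponding
sheaf of Milnor $K$-groups in the classical topology, and
\[
\kappa_{p,n}: H^{n-p}(X,\K_p)\to H^n(X,\CC)
\]
the class map induced by
\[
\{u_1,\dots,u_p\}\mapsto (2\pi i)^{-p}\,d\log u_1\wedge\cdots\wedge d\log u_p .
\]
Composing it with the symbol map $\Lambda^p\E\to\K_p$ gives
\[
\lambda_{p,n}: H^{n-p}(X,\Lambda^p\E)\to H^n(X,\CC).
\]
The exponential sequence shows that the image of $\kappa_{1,2}=\lambda_{1,2}$
is the space of rational $(1,1)$-classes. This is the first half of the
Kodaira--Spencer proof of the Lefschetz $(1,1)$-theorem, and it does not
require $X$ to be projective. The use of analytic $K$-sheaves in higher
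codimension goes back to Bloch \cite{Bl}.

\smallskip
\noindent
For a Hodge class $\alpha\in H^{2p}(X,\QQ)$ one can ask whether:

\smallskip
\noindent
(S1) $\alpha$ lies in the image of $\lambda_{p,2p}$;

\smallskip
\noindent
(S2) $\alpha$ lies in the image of $\kappa_{p,2p}$;

\smallskip
\noindent
(S3) $\alpha$ is a rational combination of Chern classes of coherent sheaves.

\smallskip

All three hold when $p=1$, and (S1) always implies (S2). For projective $X$,
(S3) is the Hodge conjecture, and it also implies (S2) (see
Example~\ref{EXalg}). Thus (S2) holds on abelian varieties of dimension at
most five by Markman's work \cite{Ma}, and on those of CM-type by the recent
preprint \cite{OA}. To our knowledge the Hodge conjecture remains open for
arbitrary abelian varieties. For non-algebraic tori (S3) is false, by a
theorem of Voisin \cite{Vo}.

The closest earlier result is due to H\"ormann \cite[Thm.~1.2]{Ho}. He proved
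(S1), and hence (S2), for $p=2$ on complex tori whose normalized period matrix
has algebraic entries. His argument compares the Amitsur complexes of $\CO_X$
over $\QQ$ and over $\CC$, and uses Galois theory for the field of periods. He
left open the extension to all $p$ and all tori, which he considered likely
\cite[\S1]{Ho}. Our main result is this extension, in a form that also covers
the sub-Hodge structures of Grothendieck's general Hodge conjecture \cite{Gr}.

\begin{theorem}\label{MAIN}
Let $X$ be a compact complex torus and $1\le p\le n$. A sub-Hodge structure
$N\subseteq H^n(X,\QQ)$ is contained in the image of $\lambda_{p,n}$ if and
only if $N_\CC\subseteq F^pH^n(X,\CC)$. Moreover
\[
\IM(\lambda_{p,2p}) = H^{2p}(X,\QQ)\cap H^{p,p}(X).
\]
In particular {\rm (S1)} and {\rm (S2)} hold for every Hodge class on $X$.
\end{theorem}

The difficulty is that the exterior power is taken over $\QQ$. Each of its
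$p$ factors carries its own copy of $\CC$, and with it its own copy of the
Hodge decomposition. The Hodge cocharacter of each copy gives a polynomial
homotopy of the universal cover. A Hodge class is an eigenvector for all of
these cocharacters, so we can compose the homotopies without losing control of
the class. Integrating over the resulting cube gives the required cocycle.

\smallskip

Besides Theorem~\ref{MAIN} we obtain the following results.

\smallskip
\noindent
$\bullet$ The construction applies to classes built from $H^1$ on any complex
manifold (Theorem~\ref{GEN}). In particular it lifts all the classes occurring
in Beilinson's version of the Hodge conjecture on a semi-abelian variety
(Example~\ref{EXsemi}).

\smallskip
\noindent
$\bullet$ Statement (S1) fails for the diagonal of a K3 surface
(Theorem~\ref{K3}). So neither of (S1) and (S3) implies the other, and a proof
of (S2) for all projective manifolds would have to use the Steinberg
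relations.

\smallskip
\noindent
$\bullet$ Statement (S2) holds for every projective manifold whose cohomology
is spanned by the images of degree zero correspondences from abelian varieties
(Theorem~\ref{ABT}). Examples are products of curves and moduli spaces of
stable bundles of coprime rank and degree on a curve.

\smallskip

We do not construct any algebraic cycles, and we leave open the general
problem:

\begin{quest}
Does (S2) hold for every Hodge class on every compact K\"ahler manifold?
\end{quest}

\section{\ Notation}\label{SEC2}

(i) Sheaves and cohomology are taken in the classical topology. Tensor
products and exterior powers are over $\QQ$, except that exterior and symmetric
powers of complex vector spaces and bundles are over $\CC$. We omit Tate
twists. Throughout, $p\geq 1$.

\smallskip

(ii) On a reduced complex space we identify $\E=\CO^\times\otimes\QQ$ with
$\CO/\QQ$ by means of $f\mapsto\exp(2\pi i f)$.

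\smallskip

(iii) $\K_p$ is the quotient of $\E^{\otimes p}$ by the Steinberg relations.
Its stalk at $x$ is $K^M_p(\CO_x)\otimes\QQ$. Symbols are alternating
\cite[\S2]{Ke}, so $\E^{\otimes p}\to\K_p$ factors through $\Lambda^p\E$.
On a compact space cohomology commutes with $\otimes\,\QQ$, so our groups agree
with those of \cite{Ho}.

\smallskip

(iv) On a manifold, $\Omega^k_{\cl}$ is the sheaf of closed holomorphic
$k$-forms, and
\[
\delta_k:\E^{\otimes k}\to\Omega^k_{\cl},\qquad
f_1\otimes\cdots\otimes f_k\mapsto df_1\wedge\cdots\wedge df_k .
\]
By (ii) this is the normalized $d\log$ map, so it factors through $\K_k$ for
$k\geq 1$. We let $\delta_0$ be the inclusion $\QQ\subset\CC$.

\smallskip

(v) For smooth connected projective varieties $X$ and $A$, a
\emph{correspondence of degree zero} is a class
$\Gamma\in\CH^{\dim A}(X\times A)\otimes\QQ$. It induces morphisms of Hodge
structures $\Gamma^*:H^n(A,\QQ)\to H^n(X,\QQ)$.

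\section{\ The exponential filtration}\label{SEC3}

We recall the higher exponential sequences, following Goncharov
\cite[\S1.2]{Go} and H\"ormann \cite[\S2]{Ho}. Let $M$ be a reduced complex
space. For $k\ge1$, tensoring $0\to\QQ\to\CO\to\E\to0$ with
$\E^{\otimes(k-1)}$ gives an exact sequence
\begin{equation}\label{EXP}
0\to\E^{\otimes(k-1)}\xrightarrow{\,u\mapsto u\otimes1\,}
\E^{\otimes(k-1)}\otimes\CO\to\E^{\otimes k}\to0 .
\end{equation}
We write $\del_k:H^q(M,\E^{\otimes k})\to H^{q+1}(M,\E^{\otimes(k-1)})$ for
its connecting maps.

\begin{defn}
$\Ex^pH^n(M)$ is the image of
\[
\del_1\circ\cdots\circ\del_p:H^{n-p}(M,\E^{\otimes p})\to H^n(M,\QQ).
\]
\end{defn}

These subspaces are preserved by pull-back along holomorphic maps. Now assume
that $M$ is a manifold. The holomorphic Poincar\'e lemma gives exact sequences
\begin{equation}\label{DR}
0\to\Omega^{k-1}_{\cl}\to\Omega^{k-1}\xrightarrow{\ d\ }\Omega^k_{\cl}\to0 .
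\end{equation}
Up to sign, the composite of their connecting maps is the natural map
$H^{n-p}(M,\Omega^p_{\cl})\to H^n(M,\CC)$. Together with $\delta_p$ this
defines $\kappa_{p,n}$ and $\lambda_{p,n}$ on any complex manifold. The formula
\begin{equation}\label{MID}
f_1\otimes\cdots\otimes f_{k-1}\otimes g\mapsto
g\,df_1\wedge\cdots\wedge df_{k-1}
\end{equation}
defines a morphism from \eqref{EXP} to \eqref{DR}, which is $\delta_{k-1}$ on
the left and $(-1)^{k-1}\delta_k$ on the right. Hence
$\del_1\circ\cdots\circ\del_p$ agrees up to sign with the map induced by
$\delta_p$. The projection $\E^{\otimes p}\to\Lambda^p\E$ is split by
antisymmetrization, so it is surjective on cohomology. Finally, if $M$ is
compact K\"ahler then $H^{n-p}(M,\Omega^p_{\cl})$ maps into $F^pH^n(M,\CC)$.
This proves:

\begin{lemma}\label{EASY}
For a complex manifold $M$ we have
\[
\Ex^pH^n(M)=\IM(\lambda_{p,n})\subseteq\IM(\kappa_{p,n}).
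\]
If $M$ is compact K\"ahler, then
$\Ex^pH^n(M)\subseteq H^n(M,\QQ)\cap F^pH^n(M,\CC)$.
\end{lemma}

\section{\ The image of the class map}\label{SEC4}

In this section we prove Theorem~\ref{GEN}, of which Theorem~\ref{MAIN} is a
special case. We begin with linear algebra. Fix a finite dimensional
$\QQ$-vector space $L$ with dual $H$, and a decomposition of complex vector
spaces
\[
L_\CC=V\oplus K .
\]
Let $\pi$ be the projection onto $V$ along $K$, and put
\[
\mu(t)=1-\pi+t\pi\in\textup{End}(L)\otimes\CC[t].
\]
Thus $\mu(1)=1$, the image of $\mu(0)$ is $K$, and $\mu(t)\mu(t^{-1})=1$. Write
$H_\CC=W\oplus W'$, where $W$ is the annihilator of $K$ and $W'$ is that of $V$.
We regard elements of $\Lambda^nH$ as alternating forms on $L$. Then
$\mu(t)^*$ acts on $\Lambda^aW\otimes_\CC\Lambda^{n-a}W'$ as multiplication by
$t^a$.

\begin{defn}
A $\QQ$-subspace $N\subseteq\Lambda^nH$ is \emph{$p$-admissible} if $N_\CC$ is
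the sum of its intersections with the spaces
$\Lambda^aW\otimes_\CC\Lambda^{n-a}W'$ for $a\ge p$.
\end{defn}

We shall use two properties of such an $N$.

\smallskip
(a) $\mu(t)^*N\subseteq N\otimes\CC[t]$.

\smallskip
(b) Let $B$ be a commutative $\CC$-algebra and $\beta\in N\otimes B$. Then
$\beta$ vanishes on any $n$ vectors of $L\otimes B$ of which at least $n-p+1$
lie in $K\otimes_\CC B$.

\smallskip
\noindent
The first is immediate. For the second, $\beta$ is a $B$-linear combination of
wedge products with at least $p$ factors in $W$. The value of such a product
is an $n\times n$ determinant with a zero block of size $p\times(n-p+1)$.

\smallskip

Let $\sA^\bullet=\Sym(H)\otimes\Lambda^\bullet H$ be the de Rham complex of
polynomial forms with \emph{rational} coefficients in a variable $x\in L$. By
the polynomial Poincar\'e lemma it is a resolution of $\QQ$. Let $P=\Sym(W)$ be
the algebra of complex polynomials on $L_\CC$ that are invariant under
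translation by $K$. The group $L$ acts on $\sA^\bullet$ and on $P$ by
translations. Put
\[
B_k=P^{\otimes k}\qquad(\text{tensor product over }\QQ,\ \ B_0=\QQ),
\]
with the diagonal action of $L$. Let $\iota_i:P\to B_k$ be the inclusion of
the $i$-th factor, and let $\varepsilon_i:B_{k-1}\to B_k$ insert $1$ in the
$i$-th place. We extend $d$ to $\sA^\bullet\otimes B_k$ by $B_k$-linearity.

\begin{prop}\label{KEY}
Let $N\subseteq\Lambda^nH$ be $p$-admissible, $p\le n$, and let $\alpha\in N$.
There are $L$-invariant elements $\omega_k\in\sA^{n-k}\otimes B_k$ for
$0\le k\le p$ such that $\omega_0=\alpha$ and
\begin{equation}\label{ZIG}
d\omega_k=\sum_{i=1}^k(-1)^{k-i}\,\varepsilon_i(\omega_{k-1})
\qquad(1\le k\le p).
\end{equation}
\end{prop}

\begin{proof}
The map $\pi:L_\CC\to L_\CC$ is polynomial and invariant under translation by
$K$, so it is an element $z$ of $L\otimes P$. Let $z_i\in L\otimes B_k$ be its
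image under $\iota_i$. Likewise let $\pi_i$ and $\mu_i(t)$ be the images of the
endomorphisms $\pi$ and $\mu(t)$ under $\iota_i|_\CC$. The action of $\ell\in L$
sends $x$ to $x+\ell$ and $z_i$ to $z_i+\pi_i\ell$, and fixes $\pi_i$.

Consider the affine maps, with coefficients in $B_k[t]$,
\[
h_i(t):\ x\longmapsto\mu_i(t)\,x+(1-t)\,z_i .
\]
We have $h_i(1)=\textup{id}$. Since $\mu_i(t)\ell+(1-t)\pi_i\ell=\ell$, replacing
$(x,z_i)$ by $(x+\ell,z_i+\pi_i\ell)$ adds $\ell$ to the value of $h_i(t)$. The
action of $\ell$ therefore adds $\ell$ to
\[
\Phi_k(t_1,\dots,t_k,x)=h_1(t_1)\circ h_2(t_2)\circ\cdots\circ h_k(t_k)\,(x).
\]
View $\alpha$ as a differential form on $L$ with constant coefficients. Then
$\Phi_k^*\alpha$ is a closed, $L$-invariant polynomial form in
$(t_1,\dots,t_k,x)$ with coefficients in $B_k$. Write
\[
\Phi_k^*\alpha=dt_1\wedge\cdots\wedge dt_k\wedge\eta
+\sum_{i=1}^kdt_1\wedge\cdots\widehat{dt_i}\cdots\wedge dt_k\wedge\eta_i+\cdots,
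\]
where $\eta$ and the $\eta_i$ involve no $dt_j$, and the omitted terms involve
at most $k-2$ of the $dt_j$. Define
\[
\omega_k=\int_0^1\cdots\int_0^1\eta\ dt_1\cdots dt_k\ \in\ \sA^{n-k}\otimes B_k .
\]
These are integrals of polynomials, so they make sense over any $\QQ$-algebra.
Clearly $\omega_k$ is $L$-invariant and $\omega_0=\alpha$.

The coefficient of $dt_1\wedge\cdots\wedge dt_k$ in the equation
$d\,\Phi_k^*\alpha=0$ gives
$d_x\eta=\sum_i(-1)^{k-i}\,\del\eta_i/\del t_i$. Hence
\[
d\omega_k=\sum_{i=1}^k(-1)^{k-i}
\int\big(\eta_i|_{t_i=1}-\eta_i|_{t_i=0}\big),
\]
where the $i$-th integral is over the $t_j$ with $j\ne i$. As
$h_i(1)=\textup{id}$, the integral of $\eta_i|_{t_i=1}$ is
$\varepsilon_i(\omega_{k-1})$. It remains to show that $\eta_i|_{t_i=0}=0$.

Put
\[
g=\mu_1(t_1)\cdots\mu_{i-1}(t_{i-1}),\qquad
g'=\mu_{i+1}(t_{i+1})\cdots\mu_k(t_k).
\]
On the face $t_i=0$ the derivative of $\Phi_k$ with respect to $x$ is
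$g\mu_i(0)g'$. So the value of $\eta_i|_{t_i=0}$ on vectors
$u_1,\dots,u_{n-k+1}\in L$ is
\begin{equation}\label{FACE}
\alpha\big(v_1,\dots,v_{k-1},\,g\mu_i(0)g'u_1,\dots,g\mu_i(0)g'u_{n-k+1}\big),
\end{equation}
where $v_1,\dots,v_{k-1}$ are the derivatives of $\Phi_k|_{t_i=0}$ with respect
to the remaining $t_j$. This is a polynomial over $B_k$ in $x$ and those $t_j$.
We may test its vanishing in the ring $B$ obtained by inverting the $t_j$,
because they are not zero divisors. Over $B$ the matrix $g$ is invertible, and
\eqref{FACE} equals
\[
(g^*\alpha)\big(g^{-1}v_1,\dots,g^{-1}v_{k-1},\,
\mu_i(0)g'u_1,\dots,\mu_i(0)g'u_{n-k+1}\big).
\]
Since $N$ is defined over $\QQ$, property (a) shows that each $\mu_j(t_j)^*$
preserves $N\otimes B$. Thus $g^*\alpha\in N\otimes B$. Now regard $B$ as a
$\CC$-algebra through $\iota_i$. The last $n-k+1$ arguments lie in
$K\otimes_\CC B$, and $n-k+1\ge n-p+1$. By (b) the expression vanishes.
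\end{proof}

Next we transfer these forms to a manifold. A homomorphism $\rho:\pi_1(M)\to L$
induces a linear map $H\to H^1(M,\QQ)$, and by cup product an algebra map
$\rho^*:\Lambda^\bullet H\to H^\bullet(M,\QQ)$.

\begin{theorem}\label{GEN}
Let $M$ be a connected complex manifold and $\rho:\pi_1(M)\to L$ a
homomorphism. Assume that every element of $\rho^*W\subseteq H^1(M,\CC)$ is the
class of a closed holomorphic $1$-form. If $N\subseteq\Lambda^nH$ is
$p$-admissible and $p\le n$, then
\[
\rho^*N\subseteq\Ex^pH^n(M).
\]
\end{theorem}

\begin{proof}
Let $\widetilde M$ be the universal cover. The space $W$ is dual to $V$.
Integrating closed holomorphic forms that represent a basis of $W$, and closed
real forms that represent a basis of $H$, we obtain a holomorphic map
$a:\widetilde M\to V$ and a smooth map $b:\widetilde M\to L_\RR$ with
\[
a(\gamma m)=a(m)+\pi\rho(\gamma),\qquad b(\gamma m)=b(m)+\rho(\gamma)
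\qquad(\gamma\in\pi_1(M)).
\]
Through $\rho$, every representation of $L$ defines a local system on $M$, and
its invariant vectors define global sections. Let $\mathcal P$ and
$\CA^\bullet$ be the local systems defined by $P$ and $\sA^\bullet$. Pull-back by
$a$ gives a morphism of sheaves $\mathcal P\to\CO_M$ sending $1$ to $1$.

The complex $\CA^\bullet$ resolves $\QQ$, so $\CA^\bullet\otimes\mathcal F$
resolves $\mathcal F$ for any sheaf $\mathcal F$ of $\QQ$-vector spaces. A closed
global section $\omega$ of $\CA^q\otimes\mathcal F$ therefore has a class
$[\omega]\in H^q(M,\mathcal F)$. Pull-back by $b$ maps $\CA^\bullet$ to the
smooth de Rham complex, compatibly with $\QQ\subset\RR$. Hence for
$\alpha\in\Lambda^nH\subseteq\sA^n$ the class $[\alpha]$ is the de Rham class of
$b^*\alpha$, which is $\rho^*\alpha$.

Now let $\alpha\in N$, and take $\omega_k$ as in Proposition~\ref{KEY}. It defines
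a global section of $\CA^{n-k}\otimes\CO^{\otimes k}$. For $k\ge 1$ denote the
images of this section by
\[
\widetilde\omega_k\in\Gamma(M,\CA^{n-k}\otimes\E^{\otimes(k-1)}\otimes\CO),
\qquad
\ol\omega_k\in\Gamma(M,\CA^{n-k}\otimes\E^{\otimes k}),
\]
and put $\ol\omega_0=\alpha$. Since $1$ maps to zero in $\E$, the terms of
\eqref{ZIG} with $i<k$ disappear, and we are left with
\[
d\widetilde\omega_k=\ol\omega_{k-1}\otimes1 .
\]
So $\ol\omega_k$ is closed. Applying the definition of the connecting map to the
tensor product of \eqref{EXP} with $\CA^\bullet$, we get
$\del_k[\ol\omega_k]=\pm[\ol\omega_{k-1}]$. Therefore
$\rho^*\alpha=\pm\del_1\cdots\del_p[\ol\omega_p]$.
\end{proof}

\begin{cor}\label{MHS}
Let $M$ be a connected compact K\"ahler manifold or a smooth connected
quasi-projective variety, and let $p\le n$. Let $N\subseteq\Lambda^nH^1(M,\QQ)$
be a mixed sub-Hodge structure with $F^pN_\CC=N_\CC$. Then the image of $N$
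under the cup product lies in $\IM(\lambda_{p,n})$.
\end{cor}

\begin{proof}
Take $L=H_1(M,\QQ)$, with $\rho$ the Hurewicz map. Every mixed Hodge structure
has Deligne's bigrading $I^{a,b}$. It is compatible with morphisms and tensor
products, and $F^p=\bigoplus_{a\ge p}I^{a,b}$ \cite[\S3.1]{P-S}. For
$H=H^1(M,\QQ)$ put
\[
W=F^1H_\CC=I^{1,0}\oplus I^{1,1},\qquad W'=I^{0,1}.
\]
The elements of $W$ are classes of closed holomorphic $1$-forms, with
logarithmic poles at infinity in the quasi-projective case \cite[\S3.2]{De}.
The space $\Lambda^aW\otimes_\CC\Lambda^{n-a}W'$ is the sum over $b$ of the
pieces $I^{a,b}$ of $\Lambda^nH_\CC$. So $N$ is $p$-admissible, and we apply
Theorem~\ref{GEN} and Lemma~\ref{EASY}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
For a torus, $H^n(X,\QQ)=\Lambda^nH^1(X,\QQ)$ as Hodge structures. The first
assertion follows from Corollary~\ref{MHS} and Lemma~\ref{EASY}. A Hodge class
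of degree $2p$ spans a sub-Hodge structure contained in $F^p$, so it lies in
$\IM(\lambda_{p,2p})$. Conversely, by Lemma~\ref{EASY} every class in this image
is rational and lies in $F^p$, so it has type $(p,p)$.
\end{proof}

\begin{ex}
Take $p=1$, $n=2$, and $\alpha$ of type $(1,1)$. The construction gives
\[
\omega_1(u)=\alpha\big(\pi x-z_1,\,(1-\pi)u\big).
\]
Its dependence on $z_1$ is affine, like that of the logarithm of an
Appell--Humbert factor of automorphy. For general $p$, the cocycle on a torus
again involves only exponentials of polynomials on the universal cover.
\end{ex}

\begin{ex}
Voisin \cite[Thm.~1]{Vo} constructed a four-dimensional torus $X$ with a
non-zero Hodge class $\alpha\in H^4(X,\QQ)$, such that $c_2(\mathcal F)=0$ for
every coherent sheaf $\mathcal F$ on $X$. By Theorem~\ref{MAIN}, $\alpha$ comes
from $H^2(X,\Lambda^2\E)$. So an argument that turns classes in $H^2(X,\K_2)$
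into second Chern classes, as envisaged in \cite[\S1]{Ho} for abelian
varieties, cannot apply to all tori.
\end{ex}

\begin{ex}\label{EXsemi}
Let $G$ be a semi-abelian variety and $0\le m\le p$. Beilinson's version of the
Hodge conjecture \cite{Be} concerns the group
\[
\hom_{\textup{MHS}}\big(\QQ(-p),H^{2p-m}(G,\QQ)\big).
\]
For $m=p$, Arapura and Kumar \cite{A-K} showed that it comes from the higher
Chow group $\CH^p(G,m)\otimes\QQ$. For $m=0$ the corresponding statement
includes the Hodge conjecture for abelian varieties. Since
$H^n(G,\QQ)=\Lambda^nH^1(G,\QQ)$, Corollary~\ref{MHS} shows that for all $p$ and
$m$ every class in this group comes from $H^{p-m}(G,\Lambda^p\E)$.
\end{ex}

\section{\ Products of K3 surfaces}\label{SEC5}

The Steinberg relations played no part in Section~\ref{SEC4}. We now show that
they are needed in general. The obstruction is the Atiyah class of a
holomorphic symplectic surface, viewed as a cubic tensor as in Kapranov's work
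\cite{Ka}.

Let $S$ be a K3 surface with holomorphic symplectic form $\sigma$. Write $\mm_x$
for the maximal ideal of $\CO_{S,x}$. Let $J$ be the holomorphic jet bundle
with fibres $\mm_x/\mm_x^4$, and let $j:\CO_S/\CC\to J$ send $f$ to the section
$x\mapsto f-f(x)$. Let $J^2\Omega^1$ and $J^1\Omega^2$ be the jet bundles with
fibres $\Omega^1_x/\mm_x^3\Omega^1_x$ and $\Omega^2_x/\mm_x^2\Omega^2_x$. Taking
jets gives a commutative diagram
\begin{equation}\label{JET}
\begin{CD}
0@>>>\CO_S/\CC@>d>>\Omega^1@>d>>\Omega^2@>>>0\\
@.@VjVV@VVV@VVV@.\\
0@>>>J@>d>>J^2\Omega^1@>d>>J^1\Omega^2@>>>0.
\end{CD}
\end{equation}
The lower row is exact by the polynomial Poincar\'e lemma in each fibre. Let
$s\in H^1(S,\CO_S/\CC)$ be the boundary of $\sigma$ in the upper row. The
boundary of $s$ in $H^2(S,\CC)$ is $\pm[\sigma]$.

\begin{lemma}\label{ATI}
The class $j(s)\in H^1(S,J)$ is not zero.
\end{lemma}

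\begin{proof}
Suppose that it is. By \eqref{JET} there is a holomorphic section
$x\mapsto\theta_x$ of $J^2\Omega^1$ such that $d\theta_x$ is the $1$-jet of
$\sigma$ at $x$. The values $\theta_x(x)$ form a global holomorphic $1$-form,
so they vanish.

Define a $2$-jet of a vector field $Z_x$ at $x$ by $\sigma(Z_x,\cdot)=\theta_x$.
It vanishes at $x$, and its linear parts form a global endomorphism of the
tangent bundle $T_S$. This bundle is stable \cite[Ch.~9, \S4]{Hu}, so the
endomorphism is a scalar. The Lie derivative of $\sigma$ along $Z_x$ is
$d\theta_x$, which agrees with $\sigma$ at $x$. Hence the scalar is $1/2$.

It follows that the derivation $Z_x$ of $\mm_x/\mm_x^3$ acts as $1/2$ on
$\mm_x/\mm_x^2$ and as $1$ on $\mm_x^2/\mm_x^3$. Its eigenspaces give a splitting
of
\[
0\to\Sym^2\Omega^1_S|_x\to\mm_x/\mm_x^3\to\Omega^1_S|_x\to0
\]
that depends holomorphically on $x$. The push-out of this sequence of bundles
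along $\Sym^2\Omega^1_S\subset\Omega^1_S\otimes_{\CO}\Omega^1_S$ is the Atiyah
sequence of $\Omega^1_S$. So $\Omega^1_S$ has a holomorphic connection. On a
compact K\"ahler manifold this forces the rational Chern classes to vanish
\cite{At}, whereas $c_2(S)=24$.
\end{proof}

\begin{theorem}\label{K3}
Let $S$ and $S'$ be K3 surfaces and $X=S\times S'$. Every class in
$\IM(\lambda_{2,4})$ has zero component in $H^{2,0}(S)\otimes_\CC H^{0,2}(S')$.
In particular, the class of the diagonal in $S\times S$ does not satisfy
{\rm (S1)}.
\end{theorem}

\begin{proof}
By Lemma~\ref{EASY} we can write such a class as $\alpha=\del_1\alpha_1$, where
$\alpha_1\in H^3(X,\E)$ lies in the image of $\del_2$. Then $\alpha_1$ maps to
zero in $H^3(X,\E\otimes\CO)$. Any $\QQ$-linear map $\phi$ from $\E$ to an
$\CO_X$-module factors through $\E\otimes\CO$, by $u\otimes g\mapsto g\phi(u)$.
Thus
\begin{equation}\label{VAN}
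\phi(\alpha_1)=0
\end{equation}
for every such $\phi$. Put $\C=\pr_2^{-1}\CO_{S'}$. We shall take for $\phi$ the
composite
\[
\E\to\CO_X/\C\xrightarrow{\ j_1\ }\pr_1^*J,
\]
where $j_1$ is the $\C$-linear map that applies $j$ in the first variable.

Let $\alpha_1'\in H^3(X,\CO_X/\C)$ be the image of $\alpha_1$. Its boundary is the
image of $\alpha$ in
\[
H^4(X,\C)=\big(H^2(S,\CC)\otimes_\CC H^2(S',\CO)\big)\oplus H^4(S,\CC).
\]
Let $\tau$ generate $H^2(S',\CO)$. Since $\alpha\in F^2$, this image has the form
$c\,[\sigma]\times\tau+e\times1$ with $c\in\CC$ and $e\in H^4(S,\CC)$. We have to
show that $c=0$.

As $H^4(S,\CO)=0$, the class $e$ is the boundary of some
$e_1\in H^3(S,\CO_S/\CC)$. As $H^3(X,\CO)=0$, the class $\alpha_1'$ is determined
by its boundary. Hence
\[
\alpha_1'=\pm c\,s\times\tau+e_1\times1 .
\]
Now $j(e_1)\in H^3(S,J)=0$, so by the K\"unneth formula
\[
\phi(\alpha_1)=\pm c\,j(s)\otimes\tau\ \in\
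H^1(S,J)\otimes_\CC H^2(S',\CO)=H^3(X,\pr_1^*J).
\]
By \eqref{VAN} and Lemma~\ref{ATI} we get $c=0$. Finally, the diagonal acts as
the identity on $H^{2,0}(S)$, so its component in $H^{2,0}\otimes_\CC H^{0,2}$ is
not zero.
\end{proof}

\begin{cor}
A class in $H^2(S,\QQ)\otimes H^2(S',\QQ)$ lies in $\IM(\lambda_{2,4})$ if and
only if it lies in $\NS(S)_\QQ\otimes\NS(S')_\QQ$.
\end{cor}

\begin{proof}
A class in the image is a Hodge class. By Theorem~\ref{K3} and complex
conjugation it lies in $H^{1,1}(S)\otimes_\CC H^{1,1}(S')$. Being rational, it
then lies in $\NS(S)_\QQ\otimes\NS(S')_\QQ$. Conversely, a product of two divisor
classes comes from the cup product of two elements of $H^1(X,\E)$.
\end{proof}

\section{\ Correspondences}\label{SEC6}

Unlike $\Lambda^p\E$, the sheaf $\K_p$ receives norms from ramified covers.
This allows us to move Theorem~\ref{MAIN} along algebraic correspondences.

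\begin{prop}\label{CORR}
Let $X$ and $A$ be smooth connected projective varieties, and let
$\Gamma\in\CH^{\dim A}(X\times A)\otimes\QQ$. Then $\Gamma^*$ maps
$\Ex^pH^n(A)$ into the image of $\kappa_{p,n}$ on $X$.
\end{prop}

\begin{proof}
By the moving lemma of Friedlander and Lawson (\cite{F-L},
\cite[Thm.~7.1]{F-V}), every class in $\CH^{\dim A}(X\times A)$ is represented by
a combination of subvarieties that are finite and surjective over $X$. We may
therefore assume that $\Gamma$ is one such subvariety. Let $Y$ be its
normalization, with projections $f:Y\to X$ and $g:Y\to A$. Then
$\Gamma^*=f_*g^*$, and $g^*\Ex^pH^n(A)\subseteq\Ex^pH^n(Y)$. The claim now follows
from Proposition~\ref{NORM} in the appendix.
\end{proof}

For a smooth connected projective variety $X$, let $H^\bullet_{\textup{ab}}(X)$ be
the span of the images of all $\Gamma^*$, where $A$ runs over abelian varieties
and $\Gamma$ over correspondences of degree zero. It is a graded sub-Hodge
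structure of $H^\bullet(X,\QQ)$ and is preserved by correspondences of degree
zero. It is also a subring, as one sees by restricting a product of
correspondences to the diagonal of $X\times X$.

\begin{theorem}\label{ABT}
Let $1\le p\le n$. Every sub-Hodge structure
$N\subseteq H^n_{\textup{ab}}(X)$ with $N_\CC\subseteq F^p$ is contained in
$\IM(\kappa_{p,n})$. In particular, if
$H^{2p}_{\textup{ab}}(X)=H^{2p}(X,\QQ)$, then {\rm (S2)} holds for every Hodge
class of degree $2p$ on $X$.
\end{theorem}

\begin{proof}
Choose finitely many correspondences $\Gamma_j$ such that
\[
\textstyle\sum_j\Gamma_j^*:\bigoplus_jH^n(A_j,\QQ)\to H^n_{\textup{ab}}(X)
\]
is onto. Polarizable Hodge structures are semisimple, so this map has a section
which is a morphism of Hodge structures. The image of $N$ in each
$H^n(A_j,\QQ)$ is a sub-Hodge structure contained in $F^p$. By
Theorem~\ref{MAIN} it lies in $\Ex^pH^n(A_j)$. Now apply Proposition~\ref{CORR}.
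\end{proof}

\begin{ex}\label{EXalg}
Let $Z\subset X$ be a subvariety of codimension $p$, and let $A$ be any abelian
variety of dimension $p$. The correspondence $Z\times A$ sends the class of a
point to $[Z]$. So $H^\bullet_{\textup{ab}}(X)$ contains all algebraic classes,
and we recover the fact that these satisfy (S2). Thus the diagonal of a
projective K3 surface satisfies (S2) but not (S1).
\end{ex}

\begin{ex}
We have $H^\bullet_{\textup{ab}}(X)=H^\bullet(X,\QQ)$ in the following cases.

\smallskip
(i) $X$ is a product of curves. For one curve, $H^1$ comes from the Jacobian
and $H^0$, $H^2$ are algebraic. For a product, use the K\"unneth formula.

\smallskip
(ii) There is a surjective morphism $\varphi:X'\to X$, where $X'$ has the
property. Indeed, let $h$ be an ample class on $X'$ and $r=\dim X'-\dim X$. Then
$u\mapsto\varphi_*(h^r\cup u)$ is surjective and is induced by a correspondence
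of degree zero.

\smallskip
(iii) $X$ is the moduli space of stable bundles of coprime rank and degree on a
curve $C$ of genus at least two. By \cite{A-B}, its cohomology ring is
generated by the K\"unneth components of the Chern classes $c_i$, $i\geq1$, of a
universal bundle. These lie in the image of the degree zero correspondence
$c_i\times\PP^{i-1}$ on $X\times(C\times\PP^{i-1})$, and $C\times\PP^{i-1}$ has
the property by Example~\ref{EXalg} and the K\"unneth formula.
\end{ex}

\section{Appendix: Norms of analytic symbols}\label{SEC7}

Here we supply the result used in the proof of Proposition~\ref{CORR}. It is not
needed for Sections~\ref{SEC4} and~\ref{SEC5}. We rely on two standard facts.

\smallskip
(1) The norm on Milnor $K$-theory, for a finite product of finite separable
field extensions, commutes with extension of the base field. For a discrete
valuation $v$, the residue of a norm at $v$ is the sum of the norms of the
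residues at the valuations above $v$ \cite[\S\S7.3, 7.4]{G-S}.

\smallskip
(2) Let $R$ be an excellent regular local ring containing an infinite field.
Then $K_p^M(R)$ injects into $K_p^M(\textup{Frac}\,R)$, and its image consists of
the elements with zero residue at every prime of height one
\cite[Thm.~7.1]{Ke}. This applies to rings of convergent power series.

\begin{prop}\label{NORM}
Let $X$ be a smooth connected projective variety, $Y$ a normal irreducible
variety, and $f:Y\to X$ a finite surjective morphism. Then the Gysin map
$f_*:H^n(Y,\QQ)\to H^n(X,\QQ)$ sends $\Ex^pH^n(Y)$ into $\IM(\kappa_{p,n})$.
\end{prop}

\begin{proof}
We first construct a morphism of sheaves
\[
\Nm:f_*\E_Y^{\otimes p}\to\K_p .
\]
Consider connected classical open sets $U\subseteq X$ contained in some affine
Zariski open set. They form a basis of the topology. Put
$\sF_U=\textup{Frac}\,\CO(U)$, a field containing $\CC(X)$. Let $\mathcal G_X$ and
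$\mathcal G_Y$ be the sheaves on $X$ associated with
\[
U\mapsto K_p^M(\sF_U)\otimes\QQ,\qquad
U\mapsto K_p^M\big(\CC(Y)\otimes_{\CC(X)}\sF_U\big)\otimes\QQ,
\]
where $K_p^M$ of a product of fields means the sum over the factors. Write
$\sF_x$ and $\sF_y$ for the fraction fields of the analytic local rings
$\CO_{X,x}$ and $\CO_{Y,y}$. The latter is a normal domain, finite over
$\CO_{X,x}$ when $f(y)=x$, and
$\CC(Y)\otimes_{\CC(X)}\sF_x=\prod_{f(y)=x}\sF_y$. So the stalks of our sheaves at
$x$ are $K^M_p(\sF_x)\otimes\QQ$ and $\bigoplus_yK_p^M(\sF_y)\otimes\QQ$.

Over an affine open set $\Spec(R)$ with preimage $\Spec(R')$, the analytic sheaf
$f_*\CO_Y$ equals $R'\otimes_R\CO_X$. Hence taking symbols defines a morphism of
sheaves $f_*\E_Y^{\otimes p}\to\mathcal G_Y$. By (1), the norms define a morphism
of sheaves $\mathcal G_Y\to\mathcal G_X$. By (2), $\K_p$ is a subsheaf of
$\mathcal G_X$. A unit of $\CO_{Y,y}$ is a unit for every valuation of $\sF_y$
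above a height one prime of $\CO_{X,x}$. So by (1) the norm of a symbol of such
units has no residues, and by (2) it lies in $\K_{p,x}$. This defines $\Nm$. On
the dense open set $X^\circ$ over which $f$ is \'etale, $\Nm$ is the sum over the
sheets.

Next we compare cohomology classes. Over $X^\circ$, apply \eqref{MID} and sum over
the sheets. The resulting forms extend holomorphically to $X$. Indeed, outside a
subset of codimension two in $X$, the space $Y$ is smooth and $f$ is locally
$(y_1,y_2,\dots)\mapsto(y_1^e,y_2,\dots)$. There the sum over the sheets of a
holomorphic form is holomorphic, and Hartogs' theorem deals with the rest. We
obtain morphisms
\[
f_*\big(\E_Y^{\otimes(k-1)}\otimes\CO_Y\big)\to\Omega^{k-1}_X,
\qquad
T_k:f_*\E_Y^{\otimes k}\to\Omega^k_{X,\cl},
\]
where $T_k$ is obtained from $\delta_k$ in the same way. As $f$ is finite, $f_*$
is exact. The maps just defined form a morphism from the direct image of
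\eqref{EXP} to \eqref{DR}, equal to $T_{k-1}$ on the left and $(-1)^{k-1}T_k$ on
the right. Moreover $\delta_p\circ\Nm=T_p$. Both statements are equalities of
holomorphic forms, so it suffices to check them on $X^\circ$, where they are
clear.

Finally, $T_0:f_*\QQ_Y\to\CC_X$ is the sum over the sheets on $X^\circ$, and this
property determines it. It is therefore the trace map, which induces the Gysin
map on cohomology. For
$\xi\in H^{n-p}(Y,\E_Y^{\otimes p})=H^{n-p}(X,f_*\E_Y^{\otimes p})$ we conclude
that
\[
\kappa_{p,n}(\Nm\,\xi)=\pm f_*\big(\del_1\cdots\del_p\,\xi\big).\qedhere
\]
\end{proof}

\end{document}
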